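\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}{Remark}
\DeclareMathOperator{\Lip}{Lip}
\newcommand{\one}{\mathbf 1}
\numberwithin{equation}{section}

\begin{document}
\title{Li-Yau inequality for unbounded graph Laplacians under the Bakry-\'Emery condition}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}\textbf{Abstract}\end{center}
We prove a Li-Yau inequality for unbounded graph Laplacians from the classical curvature-dimension condition $CD(n,0)$. We use no nonlinear curvature condition, and no bound on the edge weights or on their ratios. We assume that the number of neighbours is bounded, that neighbours have comparable measure, and that edges are quasi-geodesics of the intrinsic path metric. Without the last assumption, we prove volume doubling at every scale, the Poincar\'e inequality and two-sided near-diagonal heat kernel bounds, with constants independent of the edge weights.

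\section{Introduction}

On a complete $n$-dimensional manifold with non-negative Ricci curvature, every positive solution of the heat equation satisfies
\[
\frac{|\nabla u|^2}{u^2}-\frac{\partial_tu}{u}\le\frac n{2t}.
\]
This inequality of Li and Yau \cite{LY86} leads to the Harnack inequality and to Gaussian heat kernel bounds. Its proof combines the Bakry-\'Emery condition $CD(n,0)$ with the chain rule.

On a graph the condition $CD(n,0)$ still makes sense, but the chain rule is lost. Bauer, Horn, Lin, Lippner, Mangoubi and Yau \cite{BHLLMY} therefore introduced the nonlinear conditions $CDE$ and $CDE'$, and obtained
\begin{equation}\label{eq:old}
\frac{\Gamma(\sqrt u)}{u}-\frac{\partial_t\sqrt u}{\sqrt u}\le\frac n{2t}.
\end{equation}
Horn, Lin, Liu and Yau \cite{HLLY} derived volume doubling and the Poincar\'e inequality from $CDE'(n,0)$. Gong, Lin, Liu and Yau \cite{GLLY}, whose paper is our starting point, proved \eqref{eq:old} for unbounded Laplacians under $CDE'(n,0)$. Their Harnack inequality and heat kernel bound use the graph distance, and require weights bounded below and a measure bounded above. See \cite{Z} for recent work under another nonlinear condition.

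Much later work asks how far the linear condition goes. M\"unch \cite{M} proved doubling under $CD(n,0)$ by means of a modified heat equation; see also \cite{RP,BPS}. Guo, Huang and Huang \cite{GHH} obtained doubling and the Poincar\'e inequality for unweighted graphs of bounded degree under $CD(\infty,0)$. The closest result to ours is that of Ding, Liu and Zhou \cite{DLZ}. They proved a Li-Yau inequality for the linear heat equation under $CD(\infty,0)$, for Markov kernels whose non-zero transition probabilities are bounded below and whose reversible measure is bounded above and below. In all of these results the Laplacian is bounded, and the constants depend on the smallest jump rate.

Here we treat unbounded Laplacians under $CD(n,0)$, with no ellipticity. The rates at a single vertex may then have very different sizes, so that at a given scale the walk both diffuses and makes rare long jumps. Delmotte's theorem \cite{D} does not apply, and for jump processes of this anisotropic kind even the local Harnack inequality can fail \cite{BC}. We work with global solutions, and use curvature to control the long jumps.

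\subsection{Setting}

Let $G=(V,E,m,\omega)$ be a connected, locally finite graph with at least two vertices and no loops. It has a measure $m:V\to(0,\infty)$ and symmetric weights $\omega_{xy}$, which are positive exactly when $x\sim y$. We put
\[
q(x,y)=\frac{\omega_{xy}}{m(x)},\qquad \Delta f(x)=\sum_{y\sim x}q(x,y)(f(y)-f(x)),
\]
\[
2\Gamma(f,g)=\Delta(fg)-f\Delta g-g\Delta f,\qquad 2\Gamma_2(f)=\Delta\Gamma(f)-2\Gamma(f,\Delta f),
\]
where $\Gamma(f)=\Gamma(f,f)$. The minimal heat semigroup is $P_tf(x)=\sum_yp_t(x,y)f(y)m(y)$, and $P_t(x,\cdot)$ denotes the measure $p_t(x,\cdot)m$.

\begin{definition}
Let $0<n<\infty$. The graph satisfies $CD(n,0)$ if $\Gamma_2(f)\ge\frac1n(\Delta f)^2$ for every $f:V\to\mathbb R$.
\end{definition}

The length of an edge is
\[
\ell(x,y)=\Big(\frac{\min\{m(x),m(y)\}}{\omega_{xy}}\Big)^{1/2}.
\]
Let $\rho$ be the path metric given by these lengths. We write $B(x,r)=\{y:\rho(x,y)\le r\}$ and $V(x,r)=m(B(x,r))$. We use three assumptions, the first of which is taken from \cite{HL,GLLY}.

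\begin{itemize}
\item[(A)] $\inf m>0$, and $G$ is complete: there are finitely supported functions $0\le\eta_k\uparrow1$ with $\Gamma(\eta_k)\le1/k$.
\item[(B)] Each vertex has at most $d$ neighbours, and $m(x)\le\kappa\,m(y)$ for $x\sim y$.
\item[(Q)] $\ell(x,y)\le\lambda\,\rho(x,y)$ for $x\sim y$.
\end{itemize}
Assumption (B) does not involve $\omega$, and the value of $\inf m$ enters none of our constants. Assumption (Q) says that no edge has a much shorter detour. It holds on trees, it passes to Cartesian products, and under (B) it holds if edges with a common vertex have comparable weights.

\subsection{Main results}

\begin{theorem}\label{th:ly}
Let $G$ satisfy {\rm(A)}, {\rm(B)}, {\rm(Q)} and $CD(n,0)$. There are $c,C>0$, depending only on $n,d,\kappa,\lambda$, such that for every non-zero $0\le f\in\ell^p_m$, $p\in[1,\infty]$, the function $u=P_tf$ satisfies
\begin{equation}\label{eq:ly}
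c\,\frac{\Gamma(\sqrt u)}{u}-\frac{\partial_t\sqrt u}{\sqrt u}\le\frac Ct,\qquad t>0 .
\end{equation}
\end{theorem}

\begin{corollary}\label{cor}
Under the same assumptions, for all $x,y\in V$ and $0<s<t$,
\[
u(x,s)\le u(y,t)\Big(\frac ts\Big)^{C}\exp\Big(\frac{C\rho(x,y)^2}{t-s}\Big),
\qquad
\frac{c\,e^{-C\rho(x,y)^2/t}}{V(x,\sqrt t)}\le p_t(x,y)\le\frac{C}{V(x,\sqrt t)} .
\]
\end{corollary}

The second theorem does not need (Q), so it is uniform over all edge weights.

\begin{theorem}\label{th:geo}
Let $G$ satisfy {\rm(A)}, {\rm(B)} and $CD(n,0)$. The following hold for all $x,y\in V$ and $r,t>0$, with $C=C(n,d,\kappa)$ and $C_R=C(n,d,\kappa,R)$.
\begin{enumerate}
\item[\rm(i)] $V(x,2r)\le CV(x,r)$.
\item[\rm(ii)] If $f_B$ is the $m$-average of $f$ over $B=B(x,r)$, then
\[
\sum_{z\in B}(f(z)-f_B)^2m(z)\le Cr^2\sum_{z,z'\in B(x,Cr)}\omega_{zz'}(f(z)-f(z'))^2 .
\]
\item[\rm(iii)] $p_t(x,y)\le C\big(V(x,\sqrt t)V(y,\sqrt t)\big)^{-1/2}$.
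\item[\rm(iv)] If $\rho(x,y)\le R\sqrt t$, then $u=p_t(\cdot,y)$ satisfies, at $x$,
\[
u\ge\frac1{C_RV(x,\sqrt t)},\qquad \frac{\Gamma(\sqrt u)}u+\frac{|\partial_tu|}u\le\frac{C_R}t .
\]
\end{enumerate}
\end{theorem}

\begin{remark}
On $\{0,1,2,\dots\}$ with $m\equiv1$ and $\omega_{j,j+1}=j+1$, expanding $\Gamma_2$ gives $CD(2,0)$. By tensorization, $\{0,1,2,\dots\}^k$ with $m\equiv1$ and $\omega_{x,x+e_i}=a_i(x_i+1)$ satisfies all our assumptions with $n=d=2k$ and $\kappa=\lambda=1$, for any $a_i>0$. The Laplacian is unbounded, and for $k\ge2$ so is the ratio of the weights at a vertex.
\end{remark}

\begin{remark}
The dependence on $d$ and on $\kappa$ is necessary. Let $m$ be a probability measure on a finite set and $\omega_{xy}=m(x)m(y)$. Then $\Gamma_2(f)=\frac14(\Delta f)^2+\frac34\operatorname{Var}_mf$, so $CD(4,0)$ holds, and $p_t(x,x)=1+(m(x)^{-1}-1)e^{-t}$. As $m(x)\to0$, both $\sup_t(-t\,\partial_t\log p_t(x,x))$ and the doubling constant tend to infinity for uniform measures ($\kappa=\lambda=1$) and for two points ($d=\lambda=1$).

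Two points remain open. We do not know whether (Q) can be dropped from Theorem \ref{th:ly}; it is used only in Lemma \ref{lem:jump}. Also, our method gives no sharp values for $c$ and $C$, so it does not recover the explicit constants of \eqref{eq:old}.
\end{remark}

Section 2 collects the linear semigroup estimates. Section 3 proves Theorem \ref{th:geo}, and Section 4 proves Theorem \ref{th:ly} and its corollary. The order of the steps (a log-Harnack argument, doubling, Harnack, the time derivative, the gradient) follows \cite{DLZ}, but the steps need different proofs without ellipticity. Links between Harnack and Li-Yau inequalities on Dirichlet spaces are studied in \cite{Dir}.

\section{Preliminaries}

From now on $G$ satisfies (A), (B) and $CD(n,0)$. We write $X\lesssim Y$ if $X\le CY$, where $C$ depends only on $n,d,\kappa$, on parameters indicated in the statement at hand, and in Section 4 also on $\lambda$. Set
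\[
a=\sqrt{(n+1)d},\qquad \theta_t(x,y)=\min\{1,t/\ell(x,y)^2\}\ \ (x\sim y),\qquad\theta_t(x,x)=1,
\]
and $\Lip f=\sup_{x\sim y}|f(x)-f(y)|/\ell(x,y)$. We have $\kappa^{-1}\le q(x,y)\ell(x,y)^2\le1$, with equality on the right for one orientation of each edge. Hence
\begin{equation}\label{eq:lip}
(\Lip f)^2\le2\|\Gamma(f)\|_\infty\le d\,(\Lip f)^2 .
\end{equation}
In particular each ball lies in the support of some $\eta_k$. So balls are finite and geodesics exist.

Estimates of the following kind are proved in \cite{HL,GL}. We include a short proof of the form we need.

\begin{lemma}
We have $P_t\one=\one$, and for bounded $f$,
\begin{align}
\Gamma(P_tf)+\frac{2t}n(\Delta P_tf)^2&\le P_t\Gamma(f),\label{eq:grad}\\
2t\,\Gamma(P_tf)+(P_tf)^2&\le P_t(f^2).\label{eq:rev}
\end{align}
\end{lemma}

\begin{proof}
First let $f$ be finitely supported. In either inequality, let $h$ be the left side minus the right side. Then $h(0)=0$, and $(\partial_t-\Delta)h\le0$ by $CD(n,0)$. By the spectral theorem the left side is bounded in $\ell^1_m$ on bounded time intervals. Since $\inf m>0$, it follows that $h_+$ is bounded in $\ell^2_m$ there. Summation by parts gives
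\[
\frac d{dt}\sum_x\eta_k^2h_+^2\,m\le\sum_{x,y}\omega_{xy}h_+(x)h_+(y)(\eta_k(x)-\eta_k(y))^2\le\frac2k\|h_+\|_{\ell^2_m}^2 .
\]
Integrating and letting $k\to\infty$, we get $h\le0$.

For bounded $f$, apply this to $f\eta_k$ and let $k\to\infty$, using $\Gamma(f\eta_k)^{1/2}\le\Gamma(f)^{1/2}+k^{-1/2}\|f\|_\infty$. Finally, \eqref{eq:grad} gives $\partial_tP_t\one=\Delta P_t\one=0$.
\end{proof}

Since $P_t\one=\one$, a bounded solution of the heat equation is determined by its initial value \cite{KL}. So if $w$ and $h=(\partial_t-\Delta)w$ are bounded and continuous in time, Duhamel's formula holds:
\[
w(t)=P_{t-s}w(s)+\int_s^tP_{t-\sigma}h(\sigma)\,d\sigma .
\]

\begin{lemma}
For bounded $f$, for $t,R>0$ and for $x\sim y$,
\begin{gather}
\Lip P_tf\le t^{-1/2}\|f\|_\infty,\label{eq:smooth}\\
\|\Delta P_tf\|_\infty\le\tfrac12\sqrt{nd/t}\,\Lip f,\qquad\|P_tf-f\|_\infty\le\sqrt{ndt}\,\Lip f,\label{eq:dim}\\
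P_t\big(x,\{\rho(x,\cdot)\ge R\}\big)\le a^2t/R^2,\label{eq:tail}\\
P_t\big(x,B(y,2a\sqrt t)\big)\ge\theta_t(x,y)/(4\kappa).\label{eq:point}
\end{gather}
\end{lemma}

\begin{proof}
The first two lines follow from \eqref{eq:lip}--\eqref{eq:rev} and an integration in time. For $f=\min\{\rho(x,\cdot),R\}$, Duhamel's formula gives
\[
P_t(f^2)(x)=(P_tf)(x)^2+2\int_0^tP_{t-s}\Gamma(P_sf)(x)\,ds\le ndt+dt,
\]
and \eqref{eq:tail} follows. Let $v=P_t\one_{B(y,2a\sqrt t)}$. Then $v(y)\ge3/4$ by \eqref{eq:tail}, and $t\,q(x,y)(v(y)-v(x))^2\le v(x)$ by \eqref{eq:rev}. So either $v(x)\ge1/4$ or $v(x)\ge t\,q(x,y)/4$.
\end{proof}

The next lemma is the integration argument of \cite{BHLLMY}, in the form given in \cite{DLZ}, adapted to edges of different lengths.

\begin{lemma}\label{lem:path}
Let $\gamma>0$, and suppose that $\partial_sF_s(z)\ge\gamma\,\ell(z,z')^{-2}(F_s(z')-F_s(z))_+^2$ for all $z\sim z'$ and $s\in[s_0,s_1]$. Then for all $x,y$,
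\[
F_{s_0}(x)-F_{s_1}(y)\le\frac{\rho(x,y)^2}{\gamma(s_1-s_0)} .
\]
\end{lemma}

\begin{proof}
Note that $F_s$ is non-decreasing in $s$. Let $z'\sim z$, $\sigma<\sigma'$ and $\phi(s)=F_\sigma(z')-F_s(z)$. If $\phi(\sigma')>0$, then $-\phi'\ge\gamma\ell^{-2}\phi^2$ on $[\sigma,\sigma']$. So in every case $\phi(\sigma')\le\ell^2/(\gamma(\sigma'-\sigma))$. Now sum along a geodesic from $x$ to $y$, giving each edge a time interval proportional to its length.
\end{proof}

\section{Volume doubling and heat kernel bounds}

We begin with a variant of Wang's log-Harnack argument \cite{W}, which was carried over to elliptic chains in \cite{DLZ}. Without ellipticity, $\log u$ may fall by an arbitrary amount along an edge. We use an iterated logarithm instead, because \eqref{eq:rev} controls its large drops.

\begin{lemma}\label{lem:hit}
For each $R$ there is $\varepsilon=\varepsilon(d,\kappa,R)>0$ such that $P_t(y,B(x,4a\sqrt t))\ge\varepsilon$ whenever $\rho(x,y)\le R\sqrt t$.
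\end{lemma}

\begin{proof}
Let $A=B(x,4a\sqrt t)$, let $\varepsilon\in(0,1)$, and put
\[
u_s=P_s(\varepsilon+(1-\varepsilon)\one_A),\quad L_s=2-\log u_s,\quad g_s=-\log L_s,\quad h_s=(\partial_s-\Delta)g_s .
\]
Fix $s$ and a vertex $z$, and write $\delta=g_s(z')-g_s(z)$ for $z'\sim z$. Since $\xi\mapsto(2-\log\xi)^{-1}$ is concave on $(0,1]$,
\[
h_s(z)\ge\sum_{z'\sim z}q(z,z')(e^\delta-1-\delta).
\]
Every term is non-negative, and $e^\delta-1-\delta\ge\delta^2/8$ if $\delta\ge-\log4$.

Suppose that $\delta<-\log4$, that is, $L:=L_s(z')>4L_s(z)\ge8$. Then
\[
u_s(z)-u_s(z')\ge\tfrac12u_s(z)\ge\tfrac12e^{2-L/4}.
\]
By \eqref{eq:rev} at $z'$, we have $s\,q(z',z)(u_s(z)-u_s(z'))^2\le u_s(z')=e^{2-L}$. Hence
\[
q(z,z')\delta^2\le\kappa s^{-1}e^{-L/2}(\log L)^2\le\kappa/s .
\]
Altogether, $\Gamma(g_s)\le4h_s+d\kappa/t$ for $s\in[t/2,t]$.

On this interval $h_s$ is bounded, by Taylor's formula and \eqref{eq:rev}. So $F_s=P_{t-s}g_s+d\kappa s/(4t)$ satisfies
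\[
4\,\partial_sF_s=P_{t-s}(4h_s+d\kappa/t)\ge P_{t-s}\Gamma(g_s)\ge\Gamma(F_s).
\]
Lemma \ref{lem:path} with $\gamma=1/(8\kappa)$ gives
\[
P_{t/2}g_{t/2}(x)-g_t(y)\le M:=16\kappa R^2+d\kappa/8 .
\]
By \eqref{eq:tail}, $u_{t/2}\ge7/8$ on $B(x,2a\sqrt t)$, and this ball has $P_{t/2}(x,\cdot)$-measure at least $7/8$. With $L^*=2-\log\varepsilon$, we get $P_{t/2}g_{t/2}(x)\ge-\log3-\frac18\log L^*$. Thus $L_t(y)\le3e^M(L^*)^{1/8}$. Choose $\varepsilon$ so small that the right side is at most $L^*-1$. Then $u_t(y)\ge e\varepsilon$, so $P_t\one_A(y)\ge\varepsilon$.
\end{proof}

\begin{proposition}\label{pr:low}
Parts {\rm(i)} and {\rm(ii)} of Theorem \ref{th:geo} hold, and so does the lower bound in {\rm(iv)}.
\end{proposition}

\begin{proof}
Take $R=8a$ in Lemma \ref{lem:hit}. Since $\sum_yP_t(y,A)m(y)=m(A)$, we get $\varepsilon V(x,8a\sqrt t)\le V(x,4a\sqrt t)$. This is (i).

Next let $y,z\in B(x,r)$, $\Omega=B(x,33ar)$ and $t=16r^2$. Let $p^\Omega$ be the heat kernel of the walk killed on leaving $\Omega$. By \eqref{eq:tail} and the strong Markov property, the walk leaves the ball of radius $32ar$ about its starting point before time $t$ with probability at most $2a^2t/(16ar)^2=1/8$. By \eqref{eq:smooth}, applied to the functions $\one_S-\frac12$, the total variation distance between $P_t(y,\cdot)$ and $P_t(z,\cdot)$ is at most $1/4$. Hence
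\[
\sum_w\min\{p^\Omega_t(y,w),p^\Omega_t(z,w)\}\,m(w)\ge\tfrac12 ,
\]
and the Cauchy-Schwarz inequality gives
\begin{equation}\label{eq:killed}
p^\Omega_{32r^2}(y,z)\ge\frac1{4m(\Omega)}\gtrsim\frac1{V(x,r)} .
\end{equation}

We deduce (ii) as in \cite{KS}. The heat kernel $\tilde p$ of the finite graph induced on $\Omega$ dominates $p^\Omega$. By the spectral theorem,
\[
\sum_{y,z\in\Omega}\tilde p_s(y,z)(f(y)-f(z))^2m(y)m(z)\le s\sum_{y,z\in\Omega}\omega_{yz}(f(y)-f(z))^2 .
\]
Take $s=32r^2$, restrict the left sum to $B(x,r)$, and use \eqref{eq:killed}.

Finally, let $t>0$ be arbitrary and $\rho(x,y)\le R\sqrt t$. Put $s=t/(32a)^2$ and $r=\sqrt{(t-s)/32}$, so that $r\ge4a\sqrt s$. By Lemma \ref{lem:hit} and \eqref{eq:killed},
\[
p_t(y,x)\ge P_s(y,B(x,r))\min_{B(x,r)}p_{t-s}(\cdot,x)\gtrsim\frac1{V(x,\sqrt t)} .\qedhere
\]
\end{proof}

Fix $N=N(n,d,\kappa)\ge4$ such that $V(x,r')\lesssim(r'/r)^NV(x,r)$ for $r\le r'$. The lower bound and doubling give, for $R\ge1$ and $f\ge0$,
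\begin{equation}\label{eq:weak}
P_tf(y)\ge c_R\min_{B(x,\sqrt t/R)}f\qquad\text{if }\rho(x,y)\le R\sqrt t .
\end{equation}

All our upper bounds come from a local version of \eqref{eq:smooth}. It allows a solution to grow by a factor $1/\theta$ across a long edge.

\begin{definition}
A \emph{gauge} is a function $W(x,t,\tau)$, defined for $x\in V$ and $0<\tau\le t$, such that $\inf W>0$ and, for some constant $C_W$,
\begin{equation}\label{eq:gauge}
\theta_\tau(z,z')\,W(z',s,\tau/4)\le C_W\,W(x,t,\tau)
\end{equation}
whenever $z\in B(x,5\sqrt\tau)$, $t-\tau/2\le s\le t$, and $z'=z$ or $z'\sim z$.
\end{definition}

\begin{lemma}\label{lem:gauge}
Let $W$ be a gauge, and let $u=P_tf$ with $f\ge0$ bounded. There is $C_*=C_*(n,d,C_W)\ge1$ with the following properties.
\begin{enumerate}
\item[\rm(a)] If $u(x,t)\le W(x,t,\tau)$ for all $(x,t,\tau)$, then
\[
|u(y,t)-u(x,t)|\le C_*\frac{\rho(x,y)}{\sqrt\tau}\,W(x,t,\tau)\qquad\text{for }\rho(x,y)\le\sqrt\tau/2 .
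\]
\item[\rm(b)] Let $\eta=1/(2C_*)$. If $\min_{B(x,\eta\sqrt\tau)}u(\cdot,t)\le M\,W(x,t,\tau)$ for all $(x,t,\tau)$, then $u\le2MW$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $D$ be the least constant such that
\[
|u(y,t)-u(x,t)|\le D\,\ell(x,y)\,\tau^{-1/2}\,W(x,t,\tau)
\]
whenever $x\sim y$ and $\ell(x,y)^2\le\tau\le t$. It is finite by \eqref{eq:smooth}, since $\inf W>0$. Fix $(x,t,\tau)$ and write $W_0=W(x,t,\tau)$.

We build a cutoff from the semigroup, as in \cite{MN}. Let $g=P_{\tau/a^2}g_0$, where $g_0=\min\{\rho(x,\cdot),5\sqrt\tau\}$. By \eqref{eq:grad} and \eqref{eq:dim}, we have $|g-g_0|\le\sqrt\tau$, $\Gamma(g)\le d/2$ and $|\Delta g|\lesssim\tau^{-1/2}$. Fix a smooth $\zeta:\mathbb R\to[0,1]$ equal to $1$ on $(-\infty,2]$ and to $0$ on $[3,\infty)$, and put $\chi=\zeta(g/\sqrt\tau)$. Then $\chi=1$ on $B(x,\sqrt\tau)$ and $\chi=0$ off $B(x,4\sqrt\tau)$. Also $\Lip\chi\lesssim\tau^{-1/2}$, and $|\Delta\chi|\lesssim\tau^{-1}$ by Taylor's formula.

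At a time $s\in[t-\tau/2,t]$, the function $h=(\partial_s-\Delta)(\chi u)$ equals
\[
h(z)=-\sum_{z'\sim z}q(z,z')(\chi(z')-\chi(z))u(z')=-u\Delta\chi(z)-2\Gamma(\chi,u)(z).
\]
If $z\notin B(x,5\sqrt\tau)$, use the first expression. Only vertices $z'\in B(x,4\sqrt\tau)$ contribute, and for them $q(z,z')\le1/\tau$. So $|h(z)|\lesssim W_0/\tau$.

If $z\in B(x,5\sqrt\tau)$, use the second expression. We have $|u\Delta\chi|\lesssim W_0/\tau$. An edge with $\ell\le\sqrt\tau/2$ contributes $O(DW_0/\tau)$ to $\Gamma(\chi,u)$, by the definition of $D$ at $(z,s,\tau/4)$. For a longer edge we have $q\le4\theta_\tau/\tau$, so it contributes $O(W_0/\tau)$ by \eqref{eq:gauge}.

Thus $\|h\|_\infty\lesssim(1+D)W_0/\tau$, and also $\|\chi u\|_\infty\lesssim W_0$. For $0<\delta\le1/2$, Duhamel's formula on $[t-\delta\tau,t]$ and \eqref{eq:smooth} give
\[
\Lip(\chi u(\cdot,t))\lesssim\big(\delta^{-1/2}+\delta^{1/2}(1+D)\big)\tau^{-1/2}W_0 .
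\]
Hence $D\lesssim\delta^{-1/2}+\delta^{1/2}(1+D)$, and a small $\delta$ gives $D\lesssim1$. To conclude, sum along a geodesic from $x$ to $y$, using the definition of $D$ at scale $\tau/4$ and \eqref{eq:gauge}.

(b) The number $S=\sup u/W$ is finite, and we may assume it is positive. Applying (a) to the gauge $SW$ gives $u\le MW+C_*\eta SW$. So $S\le M+S/2$.
\end{proof}

Across an edge of length $\ell\ge r$, doubling allows $V(\cdot,r)$ to change by a factor $(\ell/r)^N$. This is too large for a heat kernel upper bound, but curvature improves the exponent. For $b\ge1$, consider the property
\begin{equation}
V(z,r)\lesssim(\ell(z,z')/r)^{2b}\,V(z',r)\qquad\text{for all }z\sim z',\ r\le\ell(z,z').\tag{$V_b$}
\end{equation}

\begin{proposition}\label{pr:up}
Property $(V_2)$ holds. Moreover, $(V_b)$ implies that for $0\le f\in\ell^b_m$ and $\rho(x,y)\le\sqrt t/2$,
\begin{equation}\label{eq:Lb}
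P_tf(x)\lesssim\frac{\|f\|_{\ell^b_m}}{V(x,\sqrt t)^{1/b}},\qquad
|P_tf(y)-P_tf(x)|\lesssim\frac{\rho(x,y)}{\sqrt t}\,\frac{\|f\|_{\ell^b_m}}{V(x,\sqrt t)^{1/b}} .
\end{equation}
\end{proposition}

\begin{proof}
Assume $(V_b)$. Together with doubling, it shows that
\[
W(x,t,\tau)=\|f\|_{\ell^b_m}V(x,\sqrt\tau)^{-1/b}+\varepsilon
\]
is a gauge, with $C_W$ independent of $f$ and of $\varepsilon>0$. Since $P_t$ contracts $\ell^b_m$, we have $\min_{B(x,\eta\sqrt\tau)}P_tf\lesssim\eta^{-N}W$. Apply Lemma \ref{lem:gauge}(b) and then (a), take $\tau=t$, and let $\varepsilon\to0$. This gives \eqref{eq:Lb}.

Still assuming $(V_b)$, let $z\sim z'$ and $r\le\ell=\ell(z,z')$, and suppose that $X=V(z,r)/V(z',r)\ge1$. Put $v=P_{r^2}\one_{B(z',2ar)}$, so that $\|v\|_{\ell^1_m}\lesssim V(z',r)$. For $0<\eta\le1/2$, \eqref{eq:point} and \eqref{eq:Lb} give
\[
\frac{r^2}{\ell^2}\lesssim v(z)\lesssim\min_{B(z,\eta r)}v+\eta X^{-1/b}\lesssim\eta^{-N}X^{-1}+\eta X^{-1/b}.
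\]
The choice $\eta=\frac12X^{-(1-1/b)/(N+1)}$ yields $(V_{b'})$, where
\[
1-\frac1{b'}=\frac N{N+1}\Big(1-\frac1b\Big).
\]
Property $(V_{N/2})$ holds by doubling. After a number of steps depending only on $N$ we reach some $b\le2$, which gives $(V_2)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:geo}]
By \eqref{eq:Lb} with $b=2$ and duality,
\[
p_{2t}(x,x)=\|p_t(x,\cdot)\|_{\ell^2_m}^2\lesssim1/V(x,\sqrt t).
\]
Now (iii) follows from doubling and $p_t(x,y)^2\le p_t(x,x)p_t(y,y)$.

By Proposition \ref{pr:low}, only the second inequality in (iv) remains. Write $V_0=V(x,\sqrt t)$, so that $u(x)$ is comparable to $1/V_0$. The spectral theorem gives
\[
|\partial_tu(x)|\lesssim t^{-1}\big(p_{t/2}(x,x)\,p_{t/2}(y,y)\big)^{1/2}\lesssim\frac1{tV_0}.
\]
Let $z\sim x$ and $\ell=\ell(x,z)$. If $\ell^2\le t/8$, then \eqref{eq:Lb} with $b=2$ and $f=p_{t/2}(\cdot,y)$ gives $|u(z)-u(x)|\lesssim\ell/(\sqrt t\,V_0)$. If $\ell^2>t/8$, then (iii) and $(V_2)$ give $u(z)\lesssim\ell^2/(tV_0)$. In both cases $q(x,z)(\sqrt{u(z)}-\sqrt{u(x)})^2\lesssim1/(tV_0)$.
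\end{proof}

\section{Li-Yau inequality}

In this section we also assume (Q). By \eqref{eq:point}, a walk started at one end of a long edge arrives near the other end with probability at least of order $\theta$. We need the same bound from every nearby starting point. It takes the place of the smoothness condition imposed on the jump kernel in \cite{BBK}.

\begin{lemma}\label{lem:jump}
Let $R\ge1$, let $z'=z$ or $z'\sim z$, and let $\rho(w,z)\le R\sqrt\sigma$. Then for $f\ge0$,
\[
P_\sigma f(w)\gtrsim\theta_\sigma(z,z')\min_{B(z',\sqrt\sigma/R)}f .
\]
\end{lemma}

\begin{proof}
Write $\theta=\theta_\sigma(z,z')$. If $\theta=1$, the claim follows from \eqref{eq:weak}. So let $\theta=\sigma/\ell(z,z')^2<1$. Put $s_0=\sigma/3$, $r=2a\sqrt{s_0}$, $A=B(z',r)$ and
\[
W(x,t,\tau)=\frac{t+r^2}{t+r^2+\rho(x,z')^2}+\varepsilon .
\]
If $y\in B(x,5\sqrt\tau)$, and $y'=y$ or $y'\sim y$, then
\[
\rho(x,z')\le\rho(y',z')+6\sqrt{\tau/\theta_\tau(y,y')} .
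\]
The times in \eqref{eq:gauge} satisfy $\tau\le t\le2s$. Hence $W$ is a gauge with an absolute constant.

By \eqref{eq:tail}, $P_t\one_A\lesssim W$. By (Q), $W(z,s_0,s_0)\lesssim\theta+\varepsilon$. Letting $\varepsilon\to0$ in Lemma \ref{lem:gauge}(a), we find that $v=P_{s_0}\one_A$ satisfies
\[
|v(y)-v(z)|\lesssim\theta\,\rho(y,z)/\sqrt{s_0}\qquad\text{for }\rho(y,z)\le\sqrt{s_0}/2 .
\]
By \eqref{eq:point}, $v(z)\gtrsim\theta$. Hence $v\gtrsim\theta$ on a ball about $z$ of radius comparable to $\sqrt{s_0}$, and \eqref{eq:weak} gives $P_{2s_0}\one_A(w)\gtrsim\theta$. Finally, \eqref{eq:weak} also gives $P_{s_0}f\gtrsim\min_{B(z',\sqrt\sigma/R)}f$ on $A$.
\end{proof}

\begin{proposition}\label{pr:harnack}
There is $H=H(n,d,\kappa,\lambda)\ge2$ such that, for $u=P_tf$ with $f\ge0$ bounded and for $0<\tau\le t$,
\begin{align}
u(x,t)&\le H\,u(y,t+\tau)&&\text{if }\rho(x,y)\le\sqrt\tau,\label{eq:H1}\\
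|u(y,t)-u(x,t)|&\le H\frac{\rho(x,y)}{\sqrt\tau}\,u(x,t+\tau)&&\text{if }\rho(x,y)\le\sqrt\tau/2,\label{eq:H2}\\
\theta_\tau(x,y)\,u(y,t)&\le H\,u(z,t+2\tau)&&\text{if }x\sim y,\ \rho(x,z)\le2a\sqrt\tau.\label{eq:H3}
\end{align}
\end{proposition}

\begin{proof}
After adding a constant to $f$, which we later let tend to zero, we may assume $\inf f>0$. Let
\[
W(x,t,\tau)=\min_{B(x,\sqrt\tau)}u(\cdot,t+\tau).
\]
Take $z,z',s$ as in \eqref{eq:gauge}, and $w\in B(x,\sqrt\tau)$. The time $\sigma=t-s+3\tau/4$ is at least $3\tau/4$ and at most $5\tau/4$. Lemma \ref{lem:jump} with $R=7$, applied to $u(\cdot,s+\tau/4)$, gives
\[
u(w,t+\tau)\gtrsim\theta_\tau(z,z')\,W(z',s,\tau/4).
\]
So $W$ is a gauge, with a constant independent of $f$. The hypothesis of Lemma \ref{lem:gauge}(b) holds by \eqref{eq:weak}. Hence $u\lesssim W$, which is \eqref{eq:H1}, and then Lemma \ref{lem:gauge}(a) gives \eqref{eq:H2}. For \eqref{eq:H3}, combine $u(y,t)\lesssim W(y,t,\tau)$ with Lemma \ref{lem:jump} for $\sigma=\tau$ and $R=2a$.
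\end{proof}

It remains to remove the time lag from these estimates. We do so by applying them to time differences and time derivatives of $u$, which are again solutions. In the next two statements $u=P_tf$ with $f\ge0$ bounded.

\begin{proposition}\label{pr:time}
There is $C_1=C_1(H)$ such that $\partial_tu\ge-C_1u/t$.
\end{proposition}

\begin{proof}
Fix $h>0$. Suppose that, for some $\gamma\in(0,1)$ and $t_0>0$,
\begin{equation}\label{eq:step}
w(t):=u(t+h)-(1-\gamma)u(t)\ge0\quad\text{on $V$ for all }t\ge t_0 .
\end{equation}
By \eqref{eq:H1}, this holds with $\gamma=\gamma_0:=1-1/H$ and $t_0=h$. Let $J=\lceil\gamma^{-1}\log(2H)\rceil$ and $t\ge t_0+2Jh$. We have
\[
u(t+h)=\sum_{j=0}^{J-1}(1-\gamma)^jw(t-jh)+(1-\gamma)^Ju(t+h-Jh).
\]
Apply \eqref{eq:H1} to $u$ and to $w(t)=P_{t-t_0}w(t_0)$. This gives $u(t+h)\le H\gamma^{-1}w(t)+\frac12u(t+h)$, and therefore
\[
w(t)\ge\frac\gamma{2H}\,u(t+h)\ge\frac\gamma{2H^2}\,u(t).
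\]
So \eqref{eq:step} holds with $(1-\frac1{2H^2})\gamma$ in place of $\gamma$ and $t_0+2Jh$ in place of $t_0$.

Iterate, and put $\gamma_k=(1-\frac1{2H^2})^k\gamma_0$. The added times are dominated by a geometric series. So for some $C_1=C_1(H)$,
\[
u(t+h)\ge(1-\gamma_k)u(t)\qquad\text{whenever }t\ge C_1h/\gamma_k .
\]
Given $t$, take $h=\gamma_kt/C_1$ and let $k\to\infty$.
\end{proof}

Integrating \eqref{eq:H3} over the lag gives a divergent integral. The next lemma avoids this by showing that the contributions of different lags add up.

\begin{lemma}\label{lem:add}
Let $x\sim y$, $\ell=\ell(x,y)$ and $0<\sigma\le\min\{4\ell^2,t/2\}$. Then
\[
\int_0^\sigma u(y,t-s)\,ds\lesssim\ell^2u(x,t).
\]
\end{lemma}

\begin{proof}
Put $s_j=4^{-j}\sigma/3$ and $\beta_j=s_j/(2H\ell^2)$. Then $\sum_{j\ge1}\beta_j\le1/4$, and $s_j\le\ell^2$ for $j\ge1$. Fix $k\ge1$. We claim that for $0\le j\le k$ the measure
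\[
\mu_j=P_{s_j}(x,\cdot)-\sum_{i=j+1}^k\beta_i\,P_{s_j-3s_i}(y,\cdot)
\]
is non-negative. This is clear for $j=k$. Suppose that it holds for some $j\ge1$. Then $\mu_j$ has mass at least $3/4$ and is dominated by $P_{s_j}(x,\cdot)$. So $\mu_j(B(x,2a\sqrt{s_j}))\ge1/2$ by \eqref{eq:tail}. For $z$ in this ball, \eqref{eq:H3} with $t=\tau=s_j$ gives $P_{3s_j}(z,\cdot)\ge2\beta_jP_{s_j}(y,\cdot)$. Hence
\[
\mu_{j-1}=\mu_jP_{3s_j}-\beta_jP_{s_j}(y,\cdot)\ge0,
\]
which proves the claim.

Integrate $u(\cdot,t-s_0)$ against $\mu_0$ and let $k\to\infty$. We obtain
\[
\sum_{i\ge1}\beta_i\,u(y,t-3s_i)\le u(x,t).
\]
The intervals $[3s_i,12s_i]$, $i\ge1$, cover $(0,\sigma]$. For $s$ in the $i$-th interval, $u(y,t-s)\le Hu(y,t-3s_i)$ by \eqref{eq:H1}. The lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:ly}]
Since $\inf m>0$, the function $f$ is bounded. Fix $(x,t)$, and put
\[
\alpha=(2C_1+8)/t,\qquad w(\cdot,s)=\partial_su(\cdot,s)+\alpha u(\cdot,s).
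\]
For $s\ge t/2$, the function $w$ solves the heat equation, and it is bounded by \eqref{eq:smooth} and \eqref{eq:dim}. Proposition \ref{pr:time} gives $w\ge8u/t>0$ there. So Proposition \ref{pr:harnack} and Lemma \ref{lem:add} apply to $w$, with time counted from $t/2$. Let
\[
w_0=w(x,t),\qquad\tau=u(x,t)/w_0\le t/8 .
\]
Fix $y\sim x$, and write $\ell=\ell(x,y)$ and $\nabla g=g(y)-g(x)$. From the identity $u(t)=e^{-\alpha\tau}u(t-\tau)+\int_0^\tau e^{-\alpha s}w(t-s)\,ds$ we get
\[
|\nabla u(t)|\le|\nabla u(t-\tau)|+\int_0^\tau|\nabla w(t-s)|\,ds .
\]
If $4\ell^2\le\tau$, the first term is $O(\ell\sqrt\tau\,w_0)$ by \eqref{eq:H2}. Otherwise it is $O(\ell^2w_0)$ by \eqref{eq:H1} and \eqref{eq:H3}. For $4\ell^2\le s\le\tau$, \eqref{eq:H2} gives $|\nabla w(t-s)|\lesssim\ell s^{-1/2}w_0$. The integral over $s\le\min\{4\ell^2,\tau\}$ is $O(\ell^2w_0)$, by \eqref{eq:H1} at $x$ and Lemma \ref{lem:add} at $y$. Thus
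\[
|\nabla u(t)|\lesssim(\ell\sqrt\tau+\ell^2)\,w_0 .
\]
Now
\[
q(x,y)\big(\nabla\sqrt{u(t)}\big)^2\le\frac1{\ell^2}\min\Big\{\frac{|\nabla u(t)|^2}{\tau w_0},\ |\nabla u(t)|\Big\}\lesssim w_0,
\]
where we use the first entry if $\ell\le\sqrt\tau$ and the second otherwise. Summing over the at most $d$ neighbours of $x$ gives $\Gamma(\sqrt u)\lesssim\partial_tu+\alpha u$. Since $\partial_tu/u=2\,\partial_t\sqrt u/\sqrt u$, this is \eqref{eq:ly}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Let $c,C$ be the constants in \eqref{eq:ly}, and put $F_s=\log u(\cdot,s)+2C\log s$. For $z\sim z'$,
\[
\partial_sF_s(z)\ge c\,q(z,z')\big(e^{(F_s(z')-F_s(z))/2}-1\big)^2\ge\frac{c\,(F_s(z')-F_s(z))_+^2}{4\kappa\,\ell(z,z')^2}.
\]
Lemma \ref{lem:path} now gives the Harnack inequality. Applied to $p_\cdot(\cdot,x)$, it gives $p_t(y,x)\gtrsim e^{-C'\rho(x,y)^2/t}p_{t/2}(x,x)$, and the lower bound follows from Theorem \ref{th:geo}(iv). It also gives $p_t(x,y)\lesssim p_{2t}(z,y)$ for $z\in B(x,\sqrt t)$. Summing this against $m(z)$ gives the upper bound.
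\end{proof}

\begin{thebibliography}{99}
\bibitem{BBK} M. T. Barlow, R. F. Bass, T. Kumagai, Parabolic Harnack inequality and heat kernel estimates for random walks with long range jumps, Math. Z. 261 (2009).
\bibitem{BC} R. F. Bass, Z.-Q. Chen, Regularity of harmonic functions for a class of singular stable-like processes, Math. Z. 266 (2010).
\bibitem{BHLLMY} F. Bauer, P. Horn, Y. Lin, G. Lippner, D. Mangoubi, S.-T. Yau, Li-Yau inequality on graphs, J. Differential Geom. 99 (2015).
\bibitem{BPS} G. Blachar, H. Pajot, J. Salez, Edge-regular graphs with non-negative curvature have polynomial growth, arXiv:2606.11094.
\bibitem{D} T. Delmotte, Parabolic Harnack inequality and estimates of Markov chains on graphs, Rev. Mat. Iberoam. 15 (1999).
\bibitem{DLZ} Y. Ding, S. Liu, C. Zhou, Wang's log-Harnack inequality for Markov chains and its applications, arXiv:2611.02010.
\bibitem{GL} C. Gong, Y. Lin, Equivalent properties for CD inequalities on graphs with unbounded Laplacians, Chin. Ann. Math. Ser. B 38 (2017).
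\bibitem{GLLY} C. Gong, Y. Lin, S. Liu, S.-T. Yau, Li-Yau inequality for unbounded Laplacian on graphs, Adv. Math. 357 (2019).
\bibitem{GHH} Q. Guo, X. Huang, Y. C. Huang, Nonnegative Bakry-\'Emery curvature on bounded-degree graphs implies volume doubling and Poincar\'e inequalities, arXiv:2607.15522.
\bibitem{HLLY} P. Horn, Y. Lin, S. Liu, S.-T. Yau, Volume doubling, Poincar\'e inequality and Gaussian heat kernel estimate for non-negatively curved graphs, J. Reine Angew. Math. 757 (2019).
\bibitem{HL} B. Hua, Y. Lin, Stochastic completeness for graphs with curvature dimension conditions, Adv. Math. 306 (2017).
\bibitem{KL} M. Keller, D. Lenz, Dirichlet forms and stochastic completeness of graphs and subgraphs, J. Reine Angew. Math. 666 (2012).
\bibitem{KS} S. Kusuoka, D. Stroock, Applications of the Malliavin calculus III, J. Fac. Sci. Univ. Tokyo Sect. IA Math. 34 (1987).
\bibitem{LY86} P. Li, S.-T. Yau, On the parabolic kernel of the Schr\"odinger operator, Acta Math. 156 (1986).
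\bibitem{MN} A. Mondino, A. Naber, Structure theory of metric measure spaces with lower Ricci curvature bounds, J. Eur. Math. Soc. 21 (2019).
\bibitem{M} F. M\"unch, Li-Yau inequality under $CD(0,n)$ on graphs, preprint, 2019.
\bibitem{RP} E. Russ, H. Pajot, Infinite graphs satisfying the Bakry-\'Emery curvature condition $CD(0,n)$: the modified heat equation and applications to geometric analysis, preprint.
\bibitem{W} F.-Y. Wang, Harnack inequalities on manifolds with boundary and applications, J. Math. Pures Appl. 94 (2010).
\bibitem{Z} Q. Zhang, Gradient estimates and volume doubling for locally finite weighted graphs with $CD\psi(n,-K)$ condition, arXiv:2608.30409.
\bibitem{Dir} Li-Yau inequalities on Dirichlet spaces, arXiv:2612.09973.
\end{thebibliography}
\end{document}
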